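\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\Curl}{{\rm curl}\,}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dS}{\,{\rm d}S_x}
\newcommand{\Gin}{\Gamma^{\rm in}}
\newcommand{\Gout}{\Gamma^{\rm out}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}

\begin{document}

\title{Low Mach number limit for weak solutions of a bi-fluid model with large density variations and general boundary data}
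\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weak solutions of a one velocity model of two viscous compressible fluids converge, as the Mach number tends to zero, to weak solutions of the density dependent incompressible Navier--Stokes equations. The time interval is arbitrary, the data are large and ill prepared, and the density varies at order one. The flow fills a bounded three-dimensional domain with no-slip or inflow/outflow boundary conditions. The model includes the non-isentropic gas with transported entropy. We assume that the composition takes almost all its values in a set of measure zero, which allows any number of phases as well as a generic continuous profile. We also assume that the boundary has a right or acute edge; for the non-isentropic gas a flat piece is enough.

The proof uses renormalization twice. Applied in time to the ratio of the two densities, it makes the coefficients of the acoustic system compact. Applied in space to an acoustic mode, it shows that a mode with finite viscous dissipation is irrotational. This leads to a rigidity theorem for an overdetermined problem with merely measurable coefficients.
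\end{abstract}

\section{Introduction}\label{se1}

A mixture of two viscous compressible fluids which share one velocity is described, in dimensionless form, by the system
\begin{equation}\label{e1}
\partial_tR+\Div(R\vu)=0,\qquad \partial_tZ+\Div(Z\vu)=0,
\end{equation}
\begin{equation}\label{e2}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla P(R,Z)=\Div\tS(\nabla\vu),\qquad \vr=R+Z .
\end{equation}
The partial densities $R,Z$ and the velocity $\vu$ are defined in $Q_T=I\times\Omega$, where $I=(0,T)$ and $\Omega\subset\R^3$ is a bounded domain. The number $\ep\in(0,1)$ is the Mach number, and
$$
\tS(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T)+\lambda\,\Div\vu\,\mathbb I,\qquad \mu>0,\quad \lambda+\tfrac23\mu\ge0 .
$$
We prescribe
\begin{equation}\label{e3}
\vu|_{\partial\Omega}=\vu_B,\qquad (R,Z)|_{\Gin}=(R_B,Z_B),\qquad (R,Z,\vr\vu)|_{t=0}=(R_{0,\ep},Z_{0,\ep},\vr_{0,\ep}\vu_{0,\ep}).
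\end{equation}
Here $\Gin$ and $\Gout$ are the parts of $\partial\Omega$ where $\vu_B\cdot\vn<0$ and $\vu_B\cdot\vn>0$, respectively. The no-slip case $\vu_B=0$ is included. Two typical pressure laws are
\begin{equation}\label{ex}
P(R,Z)=R^{\gamma}+Z^{\beta},\quad 1<\beta\le\gamma,\qquad\mbox{and}\qquad P(R,Z)=R^\gamma .
\end{equation}
The first one describes two isentropic gases. The second one describes a single non-isentropic gas with pressure $(\vr\theta)^\gamma$, whose potential temperature $\theta=R/\vr$ is transported by the flow. Global weak solutions for these models were constructed in \cite{3MNPZ}, \cite{VWY}, \cite{NP}, and, for the boundary conditions (\ref{e3}), by Kra\v cmar, Kwon, Ne\v casov\'a and Novotn\'y \cite{KKNN}.

Our aim is to let $\ep\to0$. The pressure should then tend to a constant $p_0>0$, while the {\it composition} $s=Z/R$ remains free. Define $R_*(s)$, the limit density $\vr_*(s)$ and the bulk modulus $\kappa_*(s)$ by
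\begin{equation}\label{star}
P(R_*,sR_*)=p_0,\qquad \vr_*=(1+s)R_*,\qquad \kappa_*=(R\partial_RP+Z\partial_ZP)(R_*,sR_*).
\end{equation}
The expected limit is the density dependent incompressible Navier--Stokes system
\begin{equation}\label{inc}
\begin{gathered}
\partial_ts+\Div(s\vu)=0,\qquad \Div\vu=0,\qquad \vr=\vr_*(s),\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla q=\Div\tS(\nabla\vu),
\end{gathered}
\end{equation}
whose weak solutions are studied in Lions \cite{Li}.

For a single barotropic fluid, the incompressible limit of weak solutions is classical, see Lions, Masmoudi \cite{LM98} and Desjardins, Grenier \cite{DG}. Bounded domains with no-slip walls were treated by Desjardins, Grenier, Lions, Masmoudi \cite{DGLM}. They showed that acoustic waves are damped unless a certain overdetermined eigenvalue problem has a solution. The theory extends to small perturbations of a fixed entropy profile, see \cite{FN}, \cite{FKNZ}. In all these works the acoustic operator has time independent coefficients.

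When the composition varies at order one, the acoustic operator depends on the unknown $s(t,x)$. M\'etivier and Schochet \cite{MS01} handled this for smooth solutions on a short time interval in the whole space, where sound escapes to infinity; see also Alazard \cite{Al05}, \cite{Al06}. In a bounded or periodic domain the waves do not escape, the eigenvalues move and may cross, and the averaged equations can contain an additional force; see Bresch, Desjardins, Grenier, Lin \cite{BDGL} and \cite{MS03}. The low Mach number limit of two-fluid models is studied in \cite{YZZ} and in the recent paper of Li, Luk\'a\v cov\'a-Medvid'ov\'a and Zatorska \cite{LLZ}. To our knowledge, all available results on the low Mach number limit with large variations of the entropy or of the composition need a regular solution of the compressible or of the limit system. For weak solutions $s$ is only bounded and measurable, and the limit has remained open. {\it We prove it for large ill prepared data and on any time interval, under the hypotheses (\ref{N}) on the composition and (\ref{G1}) or (\ref{G2}) on the domain.}

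The starting point is the idea on which \cite{KKNN} rests, and which goes back to Vasseur, Wen, Yu \cite{VWY} and Novotn\'y, Pokorn\'y \cite{NP}. If $R$ and $Z$ solve the same continuity equation, then so does every function $RB(Z/R)$; consequently the ratio $Z/R$ is {\em almost compact}, whatever the momentum equation is. The proof proceeds as follows.
\begin{enumerate}
\item One choice of $B$ produces a density $Y$ which equals $1$ exactly when $P=p_0$. Another one produces a nonnegative energy. These give the uniform estimates and the acoustic system. Almost compactness then shows that $s_\ep$ converges strongly, to a limit which is continuous in time with values in $L^2(\Omega)$. This is done in Section \ref{se4}.
\item We freeze the coefficients on short time intervals and take the Fourier transform in time (Section \ref{se5}). The argument does not use eigenvalues or eigenfunctions of the acoustic operator, so crossings play no role. The only obstacle to compactness is a mode
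\begin{equation}\label{mode}
\vv\in W^{1,2}_0(\Omega;\R^3),\qquad \nabla\psi=\vr\vv,\qquad \Div\vv=-g\psi,
\end{equation}
where $g=\omega^2/\kappa_*(s)$ and $\omega$ is the frequency. The condition $\vv\in W^{1,2}_0$ comes from the viscous dissipation. For a constant density, (\ref{mode}) is the overdetermined problem of \cite{DGLM}. Time-frequency analysis with frozen coefficients was used in \cite{MS01}, and the passage from a resolvent estimate to a time dependent one follows Burq, Zworski \cite{BZ}. The principle that only modes with finite dissipation survive is familiar from Constantin, Kiselev, Ryzhik, Zlato\v s \cite{CKRZ}.
\item We show in Section \ref{se3} that (\ref{mode}) has only the trivial solution. The coefficients are merely measurable, so the usual unique continuation theorems do not apply. {\it The main new observation is that $\Curl(\vr\vv)=0$ is a family of three stationary continuity equations for $\vr$, with Sobolev transporting fields.} Renormalizing them gives $\Curl\vv=0$. This removes the rough coefficient from the principal part of (\ref{mode}).
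\item Section \ref{se6} contains the limit in the momentum equation. Three auxiliary lemmas are proved in Section \ref{app}.
\end{enumerate}

The hypothesis (\ref{N}) excludes compositions which are $C^1$ and not constant. For these we obtain only a criterion, see Remark \ref{r2}.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\ep$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. The ball of radius $r$ centred at the origin is denoted by $D_r$. We put $X=W^{-3,2}(\Omega)$. Since $W^{3,2}_0(\Omega)\subset C^1(\overline\Omega)$, the identity and all first order derivatives map $L^1(\Omega)$ boundedly into $X$.

\section{Main results}\label{se2}

\subsection{Definition of weak solutions}

Fix $0<\ua<\oa$ and $\gamma\ge3/2$, and put
\begin{equation}\label{H}
\mathcal O=\{(R,Z)\,|\,R>0,\ \ua R\le Z\le\oa R\},\qquad H(R,Z)=R\int_1^R\frac{P(r,rZ/R)}{r^2}\,{\rm d}r,\quad H(0,0)=0 .
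\end{equation}
All velocities below satisfy $\vu-\vu_B\in L^2(I;W^{1,2}_0(\Omega;\R^3))$. The field $\vu_B$ is defined on $\R^3$ and is solenoidal in $\Omega$. In boundary integrals, a density stands for its prescribed value on $\Gin$ and for its outflow value on $\Gout$.

\begin{df}\label{d1}
A function $r\in C_{\rm weak}(\overline I;L^\gamma(\Omega))\cap L^2(Q_T)$, together with an outflow value $r\in L^\gamma(I\times\Gout;|\vu_B\cdot\vn|\dS\dt)$, solves the continuity equation with data $(r_0,r_B)$ if
\begin{equation}\label{cont}
\int_\Omega r\varphi(\tau)\dx-\int_\Omega r_0\varphi(0)\dx+\int_0^\tau\!\!\int_{\partial\Omega}r\varphi\,\vu_B\cdot\vn\dS\dt=\int_0^\tau\!\!\int_\Omega(r\partial_t\varphi+r\vu\cdot\nabla\varphi)\dx\dt
\end{equation}
for all $\tau\in\overline I$ and $\varphi\in C^1(\overline{Q_T})$.
\end{df}

\begin{df}\label{d2}
A triple $(R,Z,\vu=\vv+\vu_B)$ is a bounded energy weak solution of (\ref{e1}--\ref{e3}) if it has the following properties.
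\begin{enumerate}
\item $R$ and $Z$ solve the continuity equation with the data (\ref{e3}). Moreover $(R,Z)\in\overline{\mathcal O}$ a.e. in $Q_T$ and in $I\times\Gout$, and $\vr|\vv|^2\in L^\infty(I;L^1(\Omega))$.
\item For all $\vphi\in C^1_c([0,T)\times\Omega;\R^3)$,
\begin{multline}\label{mom}
\int_{Q_T}\Big(\vr\vu\cdot\partial_t\vphi+\vr\vu\otimes\vu:\nabla\vphi+\frac{P(R,Z)}{\ep^2}\Div\vphi-\tS(\nabla\vu):\nabla\vphi\Big)\dx\dt\\
=-\int_\Omega\vr_{0,\ep}\vu_{0,\ep}\cdot\vphi(0)\dx .
\end{multline}
\item For a.a. $\tau\in I$,
\begin{multline}\label{en}
\int_\Omega\Big(\frac12\vr|\vv|^2+\frac{H(R,Z)}{\ep^2}\Big)\dx\Big|_0^\tau+\int_0^\tau\!\!\int_\Omega\tS(\nabla\vu):\nabla\vv\dx\dt\\
+\frac1{\ep^2}\int_0^\tau\!\!\int_{\partial\Omega}H(R,Z)\,\vu_B\cdot\vn\dS\dt\le-\int_0^\tau\!\!\int_\Omega\vr\vu\cdot\nabla\vu_B\cdot\vv\dx\dt ,
\end{multline}
where the value at $t=0$ is computed from the initial data.
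\end{enumerate}
\end{df}

\begin{df}\label{d3}
A couple $(s,\vu)$ is a weak solution of (\ref{inc}) with data $(s_0,{\bf m}_0,s_B,\vu_B)$ if it has the following properties.
\begin{enumerate}
\item $s\in C(\overline I;L^2(\Omega))$, $\ua\le s\le\oa$, $\vu\in L^\infty(I;L^2(\Omega;\R^3))$ and $\Div\vu=0$.
\item $s$ and $\vr=\vr_*(s)$ solve the continuity equation with the data $(s_0,s_B)$ and $(\vr_*(s_0),\vr_*(s_B))$.
\item For all $\vphi\in C^1_c([0,T)\times\Omega;\R^3)$ with $\Div\vphi=0$,
\begin{equation}\label{mominc}
\int_{Q_T}\big(\vr\vu\cdot\partial_t\vphi+\vr\vu\otimes\vu:\nabla\vphi-\tS(\nabla\vu):\nabla\vphi\big)\dx\dt=-\int_\Omega{\bf m}_0\cdot\vphi(0)\dx .
\end{equation}
\end{enumerate}
\end{df}

\subsection{Assumptions}

\begin{enumerate}
\item {\it Pressure.} With some constants $\underline c,\overline c>0$,
\begin{equation}\label{P}
\begin{gathered}
P\in C(\overline{\mathcal O})\cap C^2(\mathcal O),\qquad P(0,0)=0,\\
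R\partial_RP+Z\partial_ZP>0,\qquad \underline cR^\gamma-\overline c\le P\le\overline c(R^\gamma+1)\qquad\mbox{in }\mathcal O .
\end{gathered}
\end{equation}
Fix $p_0>0$. By the implicit function theorem, (\ref{star}) defines positive functions $R_*,\vr_*,\kappa_*\in C^1([\ua,\oa])$. We put
\begin{equation}\label{E}
E(R,Z)=H(R,Z)-R\,b(Z/R)+p_0,\qquad b(s)=\int_1^{R_*(s)}\frac{P(r,rs)}{r^2}\,{\rm d}r+\frac{p_0}{R_*(s)},
\end{equation}
and $E(0,0)=p_0$. It is shown in Section \ref{se41} that $E\ge0$, with equality exactly when $P=p_0$.

\item {\it Boundary data.}
\begin{equation}\label{BD}
\begin{gathered}
\vu_B\in C^1_c(\R^3;\R^3),\qquad \Div\vu_B=0\ \mbox{in }\Omega,\\
s_B\in C(\overline\Omega;[\ua,\oa]),\qquad R_B=R_*(s_B),\qquad Z_B=s_BR_B .
\end{gathered}
\end{equation}
The domain $\Omega$ is bounded and Lipschitz, and its inflow-outflow boundary is admissible in the sense of \cite[Definition 3]{KKNN}. That is, $\Gin$ and $\Gout$ consist of finitely many disjoint $C^2$ surfaces, whose edges consist of finitely many $C^1$ curves and points. This is no restriction if $\vu_B=0$.

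\item {\it Initial data.} We assume that $(R_{0,\ep},Z_{0,\ep})\in\mathcal O$ a.e., and
\begin{equation}\label{ID}
\begin{gathered}
\mathcal E_{0,\ep}:=\int_\Omega\Big(\frac12\vr_{0,\ep}|\vu_{0,\ep}-\vu_B|^2+\frac1{\ep^2}E(R_{0,\ep},Z_{0,\ep})\Big)\dx\lesssim1,\\
s_{0,\ep}:=Z_{0,\ep}/R_{0,\ep}\to s_0\ \mbox{in }L^1(\Omega),\qquad \vr_{0,\ep}\vu_{0,\ep}\rightharpoonup{\bf m}_0\ \mbox{in }L^1(\Omega;\R^3).
\end{gathered}
\end{equation}
Thus the initial pressure may differ from $p_0$ by $O(\ep)$, and nothing is required of $\Div\vu_{0,\ep}$.

\item {\it Composition.} There is a Borel set $N\subset\R$ of Lebesgue measure zero such that
\begin{equation}\label{N}
s_0(x)\in N\ \mbox{for a.a. }x\in\Omega,\qquad s_B(x)\in N\ \mbox{for a.a. }x\in\Gin .
\end{equation}

\item {\it Geometry.} We use one of the following two conditions.

{\em Edge condition:} there is a point on the boundary of the unbounded component of $\R^3\setminus\overline\Omega$ such that, in suitable orthonormal coordinates centred at this point,
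\begin{equation}\label{G1}
\liminf_{\Omega\ni x\to0}\frac{\min\{x_1,x_2\}}{|x|}\ge0 .
\end{equation}

{\em Cylinder condition:} there are a ball $D$ centred on $\partial\Omega$ and a unit vector ${\bf e}$ such that
\begin{equation}\label{G2}
{\bf e}\cdot\nabla1_\Omega=0\quad\mbox{in }\mathcal D'(D).
\end{equation}
\end{enumerate}

\begin{rmk}\label{r1}
\begin{enumerate}
\item Both laws (\ref{ex}) satisfy (\ref{P}). For these laws and $\gamma\ge2$, bounded energy weak solutions exist for every $\ep$ by \cite[Theorem 1 and Remark 1]{KKNN}. That theorem involves two further densities. We give them the data of $R$ and $Z$, and they then coincide with $R$ and $Z$ by Proposition \ref{p1} with $B(s)=(s-1)^2$. For no-slip problems with smaller $\gamma$, see \cite{NP}.
\item Condition (\ref{N}) holds for a fluid made of finitely or countably many homogeneous phases. These may occupy arbitrary measurable sets and have arbitrary density ratios, and different inlets may feed different phases. The condition on $s_0$ also holds on a residual subset of $C(\overline\Omega;[\ua,\oa])$, see Lemma \ref{generic}.
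\item Condition (\ref{G1}) holds for boxes, for cylinders with flat ends, and for curved pipes which meet a flat inlet at an angle not exceeding $\pi/2$. Condition (\ref{G2}) holds if $\partial\Omega$ contains an open piece of a plane or of a cylinder; here $\Omega$ may be smooth. Some geometric condition is needed to exclude (\ref{mode}): in a ball with constant coefficients, radial Neumann eigenfunctions are solutions.
\item The function $\kappa_*$ is constant whenever $P$ is homogeneous. In particular $\kappa_*=\gamma p_0$ for the non-isentropic gas.
\end{enumerate}
\end{rmk}

\subsection{Main results}

The first theorem is the low Mach number limit.

\begin{thm}\label{t1}
Assume (\ref{P}) and (\ref{BD}--\ref{N}). Assume either that (\ref{G1}) holds, or that (\ref{G2}) holds and $\kappa_*$ is constant. Let $T>0$, and let $(R_\ep,Z_\ep,\vu_\ep)$ be any bounded energy weak solutions of (\ref{e1}--\ref{e3}), with $\ep$ running through a sequence tending to $0$. Then, along a subsequence,
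\begin{align*}
(R_\ep,Z_\ep)&\to(R_*(s),sR_*(s))&&\mbox{in }L^p(I;L^{3/2}(\Omega))\mbox{ for all }p<\infty,\\
\vu_\ep&\to\vu&&\mbox{strongly in }L^2(Q_T)\mbox{ and weakly in }L^2(I;W^{1,2}(\Omega)),
\end{align*}
where $(s,\vu)$ is a weak solution of (\ref{inc}) with data $(s_0,{\bf m}_0,s_B,\vu_B)$. With $\vv=\vu-\vu_B$, it satisfies for a.a. $\tau\in I$
\begin{multline}\label{eninc}
\frac12\int_\Omega\vr|\vv|^2(\tau)\dx+\int_0^\tau\!\!\int_\Omega\tS(\nabla\vu):\nabla\vv\dx\dt\\
\le\limsup_{\ep\to0}\mathcal E_{0,\ep}-\int_0^\tau\!\!\int_\Omega\vr\vu\cdot\nabla\vu_B\cdot\vv\dx\dt .
\end{multline}
\end{thm}

The second theorem is the rigidity result behind it.

\begin{thm}\label{t2}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Let $\vr$ and $g$ be measurable functions on $\Omega$, bounded from above and from below by positive constants. Suppose that $\vr$ takes its values a.e. in a set of Lebesgue measure zero. Assume either that (\ref{G1}) holds, or that (\ref{G2}) holds and $g$ is constant. If $\vv$ and $\psi\in L^2(\Omega)$ solve (\ref{mode}), then $\vv=0$.
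\end{thm}

\begin{rmk}\label{r2}
Hypotheses (\ref{N}), (\ref{G1}) and (\ref{G2}) enter the proof of Theorem \ref{t1} only through Theorem \ref{t2}. Without them, the composition still converges strongly along a subsequence, to some $s\in C(\overline I;L^2(\Omega))$. All conclusions of Theorem \ref{t1} then hold provided that (\ref{mode}), with $\vr=\vr_*(s(t))$ and $g=\omega^2/\kappa_*(s(t))$, has only the trivial solution for all $t\in\overline I$ and $\omega>0$. We cannot verify this for a general composition, and that case remains open.
\end{rmk}

Theorem \ref{t2} is proved in Section \ref{se3}, and Theorem \ref{t1} in Sections \ref{se4}--\ref{se6}.

\section{Transport equations and acoustic modes}\label{se3}

\subsection{Renormalized solutions}

We quote the following result from \cite[Proposition 4 and Corollary 5]{KKNN}. For $\vu_B=0$ it is a consequence of the DiPerna--Lions theory \cite{DL}, see \cite{VWY}, \cite{NP}.

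\begin{prop}\label{p1}
Let $\Omega$ and $\vu_B$ be as in (\ref{BD}). Let $r$ and $z$ solve the continuity equation with the same velocity and with data $(r_0,r_B)$, $(z_0,z_B)$, where $r_B,z_B\in C(\overline\Omega)$. Suppose that $0\le z\le\oa r$ in $Q_T$, on $I\times\Gout$ and for the data. Put $s=z/r$, with $s=\ua$ where $r=0$, and define $s_0,s_B$ in the same way. Then $r,z\in C(\overline I;L^1(\Omega))$. Moreover, for every $B\in C^1(\R)$, the function $rB(s)$ solves the continuity equation with data $(r_0B(s_0),r_BB(s_B))$.
\end{prop}

\begin{cor}\label{c1}
Let $\Div\vu=0$, and let $s$, $\ua\le s\le\oa$, solve the continuity equation with data $(s_0,s_B)$. Then $s\in C(\overline I;L^2(\Omega))$, and $B(s)$ solves the continuity equation for every $B\in C^1(\R)$. If (\ref{N}) holds, then for every $\tau\in\overline I$ we have $s(\tau,x)\in N$ for a.a. $x\in\Omega$.
\end{cor}

\begin{proof}
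Apply Proposition \ref{p1} with $r=1$ and $z=s$. For $B\ge0$, the test function $\varphi=1$ gives
$$
\int_\Omega B(s(\tau))\dx\le\int_\Omega B(s_0)\dx+\tau\int_{\Gin}B(s_B)|\vu_B\cdot\vn|\dS .
$$
Hence the image of the Lebesgue measure under $s(\tau)$ is dominated by a measure concentrated on $N$.
\end{proof}

The next lemma uses renormalization in the space variables only. Its proof resembles the observation of Lions, Masmoudi \cite{LM99} that a velocity field is solenoidal on a level set of the density it transports.

\begin{lem}\label{curl}
Let $\vv\in W^{1,2}(\Omega;\R^3)$ and $0<\vr\in L^\infty(\Omega)$ satisfy $\Curl(\vr\vv)=0$ in $\mathcal D'(\Omega)$. If $\vr$ takes its values a.e. in a set of measure zero, then $\Curl\vv=0$.
\end{lem}

\begin{proof}
Fix $i\ne j$ and put $\vw=v_j{\bf e}_i-v_i{\bf e}_j\in W^{1,2}(\Omega;\R^3)$. Then
$$
\Div(\vr\vw)=0,\qquad \Div\vw=\partial_iv_j-\partial_jv_i .
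$$
A bounded solution of a continuity equation with a Sobolev field is renormalized, see \cite[Section II]{DL}. Therefore
\begin{equation}\label{ren}
\Div(B(\vr)\vw)=\big(B(\vr)-\vr B'(\vr)\big)\Div\vw\quad\mbox{in }\mathcal D'(\Omega)\quad\mbox{for all }B\in C^1(\R).
\end{equation}
Let $K\subset\R$ be a compact set of measure zero, and take
$$
B_k(r)=\int_0^r\big(1-k\,{\rm dist}(y,K)\big)^+\,{\rm d}y .
$$
Then $B_k\to0$ uniformly, $0\le B_k'\le1$, and $B_k'\to1_K$ everywhere. Letting $k\to\infty$ in (\ref{ren}), we get $\vr\,1_K(\vr)\,\Div\vw=0$.

The image of the Lebesgue measure on $\Omega$ under $\vr$ is a finite Borel measure concentrated on a null set. By inner regularity, it is concentrated on a countable union of compact null sets. Hence $\Div\vw=0$ a.e. in $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

{\it Step 1: Extension to $\R^3$.} Extend $\vv$ and $\vr\vv$ by zero. Then $\vv\in W^{1,2}(\R^3;\R^3)$, and Lemma \ref{curl} gives
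\begin{equation}\label{irr}
\Curl\vv=0,\qquad \Delta\vv=\nabla\Div\vv\qquad\mbox{in }\R^3 .
\end{equation}

The extension of $\vr\vv$ is irrotational as well. To see this, let $d={\rm dist}(\cdot,\R^3\setminus\Omega)$ and $\zeta_k=\min\{1,(kd-1)^+\}$, so that $|\nabla\zeta_k|\le2d^{-1}1_{\{0<d<2/k\}}$. For $\vphi\in C^\infty_c(\R^3;\R^3)$,
$$
0=\int_\Omega\vr\vv\cdot\Curl(\zeta_k\vphi)\dx=\int_\Omega\zeta_k\,\vr\vv\cdot\Curl\vphi\dx+\int_\Omega\vr\vv\cdot(\nabla\zeta_k\times\vphi)\dx .
$$
The last integral tends to zero, because $\vv/d\in L^2(\Omega)$ by Hardy's inequality.

Thus $\vr\vv\in L^6(\R^3)$ is the gradient of a continuous function in $W^{1,6}_{\rm loc}(\R^3)$. Since $\Omega$ is connected, this function can be chosen equal to $\psi$ in $\Omega$, and we keep the name $\psi$ for it. We have
\begin{equation}\label{ext}
\nabla\psi=\vr\vv,\qquad \Div\vv=-g\psi1_\Omega\qquad\mbox{in }\R^3 ,
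\end{equation}
and $\psi$ is constant on each component of $\R^3\setminus\overline\Omega$.

\medskip\noindent
{\it Step 2: Under (\ref{G1}), $\psi$ vanishes at the edge point.} The mechanism is akin to the one by which corners scatter, cf. \cite{BPS}. By (\ref{irr}), the compactly supported function $v_1$ is the Newtonian potential of $\partial_1\Div\vv$. At any point $y\notin\overline\Omega$ we have $\partial_2v_1(y)=0$, which means that
\begin{equation}\label{quad}
\int_\Omega\frac{(x_1-y_1)(x_2-y_2)}{|x-y|^5}\,f(x)\dx=0,\qquad f:=g\psi\in L^\infty(\Omega).
\end{equation}

Suppose that $\psi(0)\ne0$. After a change of sign we may assume that $f\ge c_0>0$ in $\Omega\cap D_{r_1}$ for some $r_1>0$. As $\Omega$ is Lipschitz, we may also assume that $\mathcal C\cap D_{r_1}\subset\Omega$ for some open cone $\mathcal C$ with vertex $0$. By (\ref{G1}), $\mathcal C\subset\{x_1>0,\,x_2>0\}$.

Given $\theta\in(0,1/4)$, choose $r_0<r_1$ such that $\min\{x_1,x_2\}\ge-\theta|x|$ in $\Omega\cap D_{r_0}$. For $0<\delta<r_0/4$ put $y=(-\delta,-\delta,0)$, and let $k_\delta(x)$ denote the kernel in (\ref{quad}). We estimate it in three regions.
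\begin{enumerate}
\item For $x\in\Omega\cap D_{r_0}$,
$$
|x-y|^2\ge|x|^2-4\theta\delta|x|+2\delta^2\ge\tfrac12(|x|^2+\delta^2).
$$
If one of the factors $x_1+\delta$, $x_2+\delta$ is negative, it is at least $-\theta|x|$. Hence
$$
k_\delta(x)\ge-\theta|x|\,|x-y|^{-4}\ge-4\theta(|x|^2+\delta^2)^{-3/2}.
$$
\item For $x\in\mathcal C$ with $\delta\le|x|\le r_0$, we have $|x-y|\le3|x|$ and $k_\delta(x)\ge3^{-5}x_1x_2|x|^{-5}$.
\item For $|x|\ge r_0$, we have $|x-y|\ge r_0/2$ and $|k_\delta(x)|\le8r_0^{-3}$.
\end{enumerate}
In particular $y\notin\overline\Omega$, so (\ref{quad}) applies. It yields
$$
0\ge(c_1-C_1\theta)\log(r_0/\delta)-C(r_0),
$$
where $c_1>0$ and $C_1$ depend only on $c_0$, $\mathcal C$ and $\|f\|_{L^\infty}$. We fix $\theta<c_1/C_1$ and let $\delta\to0$, which gives a contradiction. Hence $\psi(0)=0$.

\medskip\noindent
{\it Step 3: Conclusion under (\ref{G1}).} By Steps 1 and 2, $\psi$ vanishes in the unbounded component of $\R^3\setminus\overline\Omega$. So both $\psi$ and $\vv$ are compactly supported, say in a slab of width $L$ orthogonal to the $x_1$ axis. Write $\|h\|_\tau=\|e^{\tau x_1}h\|_{L^2(\R^3)}$. From Lemma \ref{carl}, (\ref{irr}) and (\ref{ext}) we obtain, for every $\tau>0$,
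$$
\|\vv\|_\tau\le L\|\Div\vv\|_\tau\le L\|g\|_{L^\infty}\|\psi\|_\tau\le\frac L\tau\|g\|_{L^\infty}\|\vr\|_{L^\infty}\|\vv\|_\tau .
$$
For large $\tau$ this forces $\vv=0$.

\medskip\noindent
{\it Step 4: Conclusion under (\ref{G2}), with $g$ constant.} Let $w=\vv\cdot{\bf e}$. By (\ref{irr}) and (\ref{ext}),
$$
\Delta w=-g\,{\bf e}\cdot\nabla(\psi1_\Omega)\quad\mbox{in }\R^3 .
$$
Since ${\bf e}\cdot\nabla1_\Omega=0$ in the connected open set $\Omega\cup D$, we get $\Delta w=-g\vr w$ there. Moreover, $w=0$ in the nonempty open set $D\setminus\overline\Omega$. The unique continuation theorem for $|\Delta w|\le C|w|$, see \cite[Section 17.2]{Ho}, gives $w=0$ in $\Omega$, and hence in $\R^3$.

Now (\ref{irr}) implies ${\bf e}\cdot\nabla\vv=\nabla w=0$. A compactly supported field which is constant in the direction ${\bf e}$ is zero. Theorem \ref{t2} is proved.

\section{Limit in the continuity equations}\label{se4}

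From now on $(R_\ep,Z_\ep,\vu_\ep)$ are the solutions of Theorem \ref{t1}. We write $\vv_\ep=\vu_\ep-\vu_B$, $\vr_\ep=R_\ep+Z_\ep$ and $s_\ep=Z_\ep/R_\ep$, with $s_\ep=\ua$ in vacuum. Subsequences are not relabelled.

\subsection{Uniform estimates}\label{se41}

For $(R,Z)\in\mathcal O$ put
$$
s=Z/R,\qquad Y=R/R_*(s),\qquad \mathcal P(Y,s)=P(YR_*(s),YsR_*(s)).
$$
Then $\mathcal P(1,s)=p_0$, $\partial_Y\mathcal P(1,s)=\kappa_*(s)$ and $\partial_Y\mathcal P>0$. The substitution $r=yR_*(s)$ in (\ref{H}) and (\ref{E}) gives
$$
E=Y\int_1^Y\frac{\mathcal P(y,s)-p_0}{y^2}\,{\rm d}y,\qquad \partial^2_YE=\frac{\partial_Y\mathcal P}Y>0,\qquad E=\partial_YE=0\ \mbox{at }Y=1 .
$$
By convexity in $Y$, Taylor's formula and the growth condition in (\ref{P}), we have, uniformly in $s\in[\ua,\oa]$,
\begin{equation}\label{coer}
\begin{aligned}
(Y-1)^2+|P-p_0-\kappa_*(s)(Y-1)|&\lesssim E&&\mbox{if }Y\in[\tfrac12,2],\\
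1+Y^\gamma+|P-p_0|&\lesssim E&&\mbox{if }Y\notin[\tfrac12,2].
\end{aligned}
\end{equation}

Let $Y_\ep=R_\ep/R_*(s_\ep)$, so that $\vr_\ep=Y_\ep\vr_*(s_\ep)$. By Proposition \ref{p1},
\begin{equation}\label{YB}
Y_\ep B(s_\ep)\ \mbox{solves the continuity equation for every }B\in C^1(\R).
\end{equation}
Its inflow value is $B(s_B)$, by (\ref{BD}).

In particular $R_\ep b(s_\ep)$ satisfies (\ref{cont}) with $\varphi=1$. We subtract $\ep^{-2}$ times this identity from (\ref{en}). Since $\int_{\partial\Omega}\vu_B\cdot\vn\dS=0$ and $E(R_B,Z_B)=0$, we arrive at
\begin{multline}\label{en2}
\int_\Omega\Big(\frac12\vr_\ep|\vv_\ep|^2+\frac{E_\ep}{\ep^2}\Big)(\tau)\dx+\int_0^\tau\!\!\int_\Omega\tS(\nabla\vu_\ep):\nabla\vv_\ep\dx\dt\\
+\frac1{\ep^2}\int_0^\tau\!\!\int_{\Gout}E_\ep\,\vu_B\cdot\vn\dS\dt\le\mathcal E_{0,\ep}-\int_0^\tau\!\!\int_\Omega\vr_\ep\vu_\ep\cdot\nabla\vu_B\cdot\vv_\ep\dx\dt ,
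\end{multline}
where $E_\ep=E(R_\ep,Z_\ep)$. The last integrand is bounded by $C(\vr_\ep|\vv_\ep|^2+1+E_\ep)$. Moreover,
$$
\int_\Omega\tS(\nabla\vu_\ep):\nabla\vv_\ep\dx\ge\frac\mu2\|\nabla\vv_\ep\|^2-C .
$$
Gronwall's lemma therefore gives
\begin{equation}\label{b1}
\begin{gathered}
\|\vv_\ep\|_{L^2(I;W^{1,2}_0(\Omega))}+\big\|\vr_\ep|\vu_\ep|^2\big\|_{L^\infty(I;L^1(\Omega))}\lesssim1,\\
\|E_\ep\|_{L^\infty(I;L^1(\Omega))}+\int_0^T\!\!\int_{\Gout}E_\ep\,\vu_B\cdot\vn\dS\dt\lesssim\ep^2 .
\end{gathered}
\end{equation}

As in \cite{LM98}, \cite{FN}, we separate the essential and the residual parts. Let $1_{\rm ess}$ be the indicator function of $\{\frac12\le Y_\ep\le2\}$, and put
$$
1_{\rm res}=1-1_{\rm ess},\qquad \pi_\ep=1_{\rm ess}\frac{Y_\ep-1}\ep .
$$
By (\ref{coer}) and (\ref{b1}),
\begin{equation}\label{b2}
\begin{gathered}
\|\pi_\ep\|_{L^\infty(I;L^2(\Omega))}+\|1_{\rm ess}\vu_\ep\|_{L^\infty(I;L^2(\Omega))}\lesssim1,\\
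\|1_{\rm res}(1+Y_\ep^\gamma)\|_{L^\infty(I;L^1(\Omega))}\lesssim\ep^2,\qquad \|1_{\rm res}\vu_\ep\|_{L^2(Q_T)}\lesssim\ep^{2/3}.
\end{gathered}
\end{equation}
The last bound follows from H\"older's inequality and $W^{1,2}(\Omega)\subset L^6(\Omega)$. Since $\gamma\ge3/2$ and $Y_\ep$ is weakly continuous in time,
\begin{equation}\label{Y1}
\sup_{\tau\in\overline I}\|Y_\ep(\tau)-1\|_{L^{3/2}(\Omega)}\to0,\qquad \int_0^T\!\!\int_{\Gout}|Y_\ep-1|\,\vu_B\cdot\vn\dS\dt\to0 .
\end{equation}

We may assume that $\vv_\ep\rightharpoonup\vv$ in $L^2(I;W^{1,2}_0(\Omega))$, and we put $\vu=\vv+\vu_B$. By (\ref{b2}), $\vu\in L^\infty(I;L^2(\Omega))$. Passing to the limit in the equation for $Y_\ep$, we find $\Div\vu=0$.

\subsection{Almost compactness of the composition}

The argument is that of \cite[Corollary 7]{KKNN}, adapted to initial data which depend on $\ep$.

By (\ref{YB}), $Y_\ep s_\ep$ solves the continuity equation. It is bounded in $L^\infty(I;L^{3/2}(\Omega))$, and its flux is bounded in $L^2(I;L^{6/5}(\Omega))$. The Arzel\`a--Ascoli theorem gives
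$$
Y_\ep s_\ep\to s\quad\mbox{in }C_{\rm weak}(\overline I;L^{3/2}(\Omega)),
$$
and $\ua\le s\le\oa$ by (\ref{Y1}). The embedding $L^{3/2}(\Omega)\subset W^{-1,2}(\Omega)$ is compact. Hence $Y_\ep s_\ep\vu_\ep\rightharpoonup s\vu$ in $L^2(I;L^{6/5}(\Omega))$.

The outflow values $s_\ep$ converge weakly-$*$ in $L^\infty(I\times\Gout)$ to a function which we also call $s$. By (\ref{ID}) and (\ref{coer}), the initial values $Y_{0,\ep}s_{0,\ep}$ converge to $s_0$ in $L^1(\Omega)$. Consequently $s$ solves the continuity equation with velocity $\vu$ and data $(s_0,s_B)$, and Corollary \ref{c1} applies to it.

For $\tau\in\overline I$ put
$$
\langle h\rangle_\tau=\int_\Omega h(\tau)\dx+\int_0^\tau\!\!\int_{\Gout}h\,\vu_B\cdot\vn\dS\dt .
$$
Both $Y_\ep s_\ep^2$ and $s^2$ satisfy (\ref{cont}) with $\varphi=1$. Therefore
\begin{align*}
\langle Y_\ep s_\ep^2\rangle_\tau&=\int_\Omega Y_{0,\ep}s_{0,\ep}^2\dx+\tau\int_{\Gin}s_B^2|\vu_B\cdot\vn|\dS\\
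&\to\int_\Omega s_0^2\dx+\tau\int_{\Gin}s_B^2|\vu_B\cdot\vn|\dS=\langle s^2\rangle_\tau .
\end{align*}
The weak convergences above and (\ref{Y1}) show that $\langle Y_\ep s_\ep s\rangle_\tau$ and $\langle Y_\ep s^2\rangle_\tau$ also tend to $\langle s^2\rangle_\tau$. Hence $\langle Y_\ep(s_\ep-s)^2\rangle_\tau\to0$. Using (\ref{Y1}) once more and dominated convergence in time, we conclude that
\begin{equation}\label{sconv}
s_\ep\to s\quad\mbox{in }L^p(I;L^2(\Omega))\quad\mbox{for all }p<\infty .
\end{equation}

Together with (\ref{Y1}), this proves the convergence of $(R_\ep,Z_\ep)$ claimed in Theorem \ref{t1}. From now on we write
$$
\vr=\vr_*(s),\qquad\kappa=\kappa_*(s).
$$
By Corollary \ref{c1}, both functions belong to $C(\overline I;L^2(\Omega))$, and $\vr$ solves the continuity equation. A Lipschitz function maps null sets to null sets. So Corollary \ref{c1} also shows that
\begin{equation}\label{null}
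\mbox{for every }t\in\overline I,\ \vr(t)\mbox{ takes its values a.e. in a set of measure zero.}
\end{equation}

\section{Acoustic waves}\label{se5}

\subsection{The acoustic system}

Define
\begin{equation}\label{err}
\begin{aligned}
e^1_\ep&=\frac{Y_\ep-1}\ep-\pi_\ep,&\qquad e^2_\ep&=(Y_\ep-1)\vu_\ep,\\
e^3_\ep&=(\vr_\ep-\vr)\vv_\ep,&\qquad e^4_\ep&=\frac{P(R_\ep,Z_\ep)-p_0}\ep-\kappa\pi_\ep .
\end{aligned}
\end{equation}
These four functions tend to zero in $L^2(I;L^1(\Omega))$.
\begin{enumerate}
\item For $e^1_\ep$ this follows from (\ref{b2}), and for $e^2_\ep$ from (\ref{b1}) and (\ref{Y1}).
\item For $e^3_\ep$ we use $|\vr_\ep-\vr|\lesssim|Y_\ep-1|+|s_\ep-s|$. The first term is treated like $e^2_\ep$. In the second one we split $\vv_\ep$ into its essential and residual parts and apply (\ref{b2}) and (\ref{sconv}).
\item By (\ref{coer}), $|e^4_\ep|\lesssim E_\ep/\ep+|s_\ep-s||\pi_\ep|$, and (\ref{b1}), (\ref{b2}), (\ref{sconv}) apply.
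\end{enumerate}

The continuity equations for $Y_\ep$ and $\vr_\ep$ and the momentum equation give, in $\mathcal D'(Q_T)$,
\begin{equation}\label{ac}
\begin{aligned}
\ep\,\partial_t(\pi_\ep+e^1_\ep)+\Div(\vv_\ep+e^2_\ep)&=0,\\
\ep\,\partial_t(\vr\vv_\ep+e^3_\ep)+\nabla(\kappa\pi_\ep+e^4_\ep)&=\ep\,{\bf G}_\ep ,
\end{aligned}
\end{equation}
where
$$
{\bf G}_\ep=\Div\big(\tS(\nabla\vu_\ep)-\vr_\ep\vu_\ep\otimes\vu_\ep\big)+\vu_B\,\Div(\vr_\ep\vu_\ep).
$$
By (\ref{b1}), and since $\vu_B\in C^1$, the family ${\bf G}_\ep$ is bounded in $L^2(I;X)$.

\subsection{An estimate at a fixed frequency}

\begin{lem}\label{res}
For all $\eta,\delta>0$ there is a number $K=K(\eta,\delta)$ such that
$$
\|\vw\|\le\eta\big(\|\nabla\vw\|+\|\pi\|\big)+K\big(\|\pi-{\rm i}\ell\,\Div\vw\|_X+\|\vr(t)\vw-{\rm i}\ell\,\nabla(\kappa(t)\pi)\|_X\big)
$$
for all $t\in\overline I$, all real $\ell$ with $|\ell|\le1/\delta$, and all complex valued $\vw\in W^{1,2}_0(\Omega)$, $\pi\in L^2(\Omega)$.
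\end{lem}

\begin{proof}
Suppose not. Then there are $t_n,\ell_n,\vw_n,\pi_n$ with
$$
\|\vw_n\|=1,\qquad \|\nabla\vw_n\|+\|\pi_n\|\le1/\eta,
$$
for which both $X$-norms tend to zero. We may assume that $t_n\to t$, $\ell_n\to\ell$, that $\pi_n\rightharpoonup\pi$ in $L^2$, and that $\vw_n\to\vw$ weakly in $W^{1,2}_0$ and strongly in $L^2$. In particular $\|\vw\|=1$. Since $\vr(t_n)\to\vr(t)$ and $\kappa(t_n)\to\kappa(t)$ strongly in $L^2(\Omega)$, we get
$$
\pi={\rm i}\ell\,\Div\vw,\qquad \vr(t)\vw={\rm i}\ell\,\nabla(\kappa(t)\pi).
$$

If $\ell=0$, then $\vw=0$. If $\ell\ne0$, put $\psi={\rm i}\ell\kappa(t)\pi$. Then
$$
\nabla\psi=\vr(t)\vw,\qquad \Div\vw=-\frac{\psi}{\ell^2\kappa(t)} .
$$
The coefficients are real, so the real and imaginary parts of $(\vw,\psi)$ solve (\ref{mode}) with $g=1/(\ell^2\kappa(t))$. By (\ref{null}) and Theorem \ref{t2}, $\vw=0$. In both cases we contradict $\|\vw\|=1$.
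\end{proof}

The constant $K$ does not depend on $t$. This is what allows us to freeze the coefficients.

\subsection{Strong convergence of the divergence}

\begin{prop}\label{div}
$\Div\vv_\ep\to0$ in $L^2(I;X)$.
\end{prop}

\begin{proof}
{\it Step 1: Localization in time.} Fix $\zeta\in C^\infty_c(I)$ with $0\le\zeta\le1$, and numbers $\eta,\delta,h\in(0,1)$. Choose finitely many $\chi_j\in C^\infty_c(I)$, with supports of diameter at most $h$, such that $\sum_j\chi_j^2=\zeta^2$. Pick $t_j\in{\rm supp}\,\chi_j$, and put
$$
\vr_j=\vr(t_j),\qquad\kappa_j=\kappa(t_j),\qquad {\bf V}_j=\chi_j\vv_\ep,\qquad\Pi_j=\chi_j\pi_\ep .
$$
By (\ref{ac}), on the whole time axis,
\begin{equation}\label{acj}
\ep\,\partial_t(\Pi_j+F^1_j)+\Div{\bf V}_j=F^2_j,\qquad \ep\,\partial_t(\vr_j{\bf V}_j+F^3_j)+\nabla(\kappa_j\Pi_j)=F^4_j,
\end{equation}
where
\begin{align*}
F^1_j&=\chi_je^1_\ep,\\
F^2_j&=\ep\chi_j'(\pi_\ep+e^1_\ep)-\chi_j\Div e^2_\ep,\\
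F^3_j&=\chi_j\big(e^3_\ep+(\vr-\vr_j)\vv_\ep\big),\\
F^4_j&=\ep\chi_j{\bf G}_\ep+\ep\chi_j'(\vr\vv_\ep+e^3_\ep)-\chi_j\nabla\big(e^4_\ep+(\kappa-\kappa_j)\pi_\ep\big).
\end{align*}

Let $m(h)=\sup_{|t-t'|\le h}\|s(t)-s(t')\|$. This quantity tends to zero with $h$, since $s\in C(\overline I;L^2(\Omega))$. On the support of $\chi_j$,
$$
\|(\vr-\vr_j)\vv_\ep\|_{L^1(\Omega)}+\|(\kappa-\kappa_j)\pi_\ep\|_{L^1(\Omega)}\lesssim m(h)\big(\|\vv_\ep\|+\|\pi_\ep\|\big).
$$
All the other terms in the $F^k_j$ tend to zero in $L^2(\R;X)$ as $\ep\to0$ with $h$ fixed. Since $\sum_j\chi_j^2\le1$, it follows that
\begin{equation}\label{Fj}
\limsup_{\ep\to0}\sum_j\sum_{k=1}^4\|F^k_j\|^2_{L^2(\R;X)}\le C\,m(h)^2 .
\end{equation}
Here and in the rest of the proof, $C$ is independent of $\zeta,\eta,\delta,h$ and $\ep$.

\medskip\noindent
{\it Step 2: Fourier transform in time.} Let $\sigma$ be the variable dual to $t$, and put $\omega=\ep\sigma$. For a.a. $\sigma$, equations (\ref{acj}) become
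$$
{\rm i}\omega(\widehat\Pi_j+\widehat F^1_j)+\Div\widehat{\bf V}_j=\widehat F^2_j,\qquad {\rm i}\omega(\vr_j\widehat{\bf V}_j+\widehat F^3_j)+\nabla(\kappa_j\widehat\Pi_j)=\widehat F^4_j .
$$
If $|\omega|\le\delta$, the first equation gives
$$
\|\Div\widehat{\bf V}_j\|_X\le C\delta\|\widehat\Pi_j\|+\|\widehat F^1_j\|_X+\|\widehat F^2_j\|_X .
$$
If $|\omega|>\delta$, we divide both equations by ${\rm i}\omega$. With $\ell=1/\omega$ they read
$$
\widehat\Pi_j-{\rm i}\ell\,\Div\widehat{\bf V}_j=-\widehat F^1_j-{\rm i}\ell\widehat F^2_j,\qquad
\vr_j\widehat{\bf V}_j-{\rm i}\ell\,\nabla(\kappa_j\widehat\Pi_j)=-\widehat F^3_j-{\rm i}\ell\widehat F^4_j .
$$
Since $\widehat{\bf V}_j(\sigma)\in W^{1,2}_0(\Omega)$, Lemma \ref{res} with $t=t_j$ yields
$$
\|\Div\widehat{\bf V}_j\|_X\le C\|\widehat{\bf V}_j\|\le C\eta\big(\|\nabla\widehat{\bf V}_j\|+\|\widehat\Pi_j\|\big)+\frac{CK(\eta,\delta)}\delta\sum_{k=1}^4\|\widehat F^k_j\|_X .
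$$

\medskip\noindent
{\it Step 3: Conclusion.} We square these two bounds, integrate in $\sigma$, apply Plancherel's theorem and sum over $j$. By (\ref{b1}), (\ref{b2}) and (\ref{Fj}),
$$
\limsup_{\ep\to0}\int_0^T\zeta^2\|\Div\vv_\ep\|_X^2\dt\le C(\delta^2+\eta^2)+C\Big(1+\frac{K(\eta,\delta)}\delta\Big)^2m(h)^2 .
$$
Letting first $h\to0$ and then $\eta,\delta\to0$, we see that the left-hand side is zero.

Finally, $\|\Div\vv_\ep\|_X\le C\|\vv_\ep\|$. So (\ref{b2}) gives
$$
\limsup_{\ep\to0}\int_0^T(1-\zeta^2)\|\Div\vv_\ep\|^2_X\dt\le C\int_0^T(1-\zeta^2)\dt ,
$$
and the right-hand side can be made arbitrarily small by the choice of $\zeta$.
\end{proof}

\section{Limit in the momentum equation}\label{se6}

\subsection{Strong convergence of the velocity}

Let $\vphi_1,\vphi_2,\dots$ be the solenoidal test fields of Lemma \ref{ehr}. The pressure term in (\ref{mom}) vanishes for them. By (\ref{b1}), the functions
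$$
t\mapsto\int_\Omega\vr_\ep\vu_\ep\cdot\vphi_k\dx
$$
are therefore bounded in $W^{1,2}(I)$, and hence precompact in $L^2(I)$. As for $e^3_\ep$ in (\ref{err}), we have $(\vr_\ep-\vr)\vu_\ep\to0$ in $L^2(I;L^1(\Omega))$. Since $\vu_\ep\rightharpoonup\vu$, it follows that
$$
\int_\Omega\vr(\vu_\ep-\vu)\cdot\vphi_k\dx\to0\quad\mbox{in }L^2(I)\quad\mbox{for every }k .
$$

We apply Lemma \ref{ehr} to $\vw=(\vu_\ep-\vu)(t)$, whose divergence is $\Div\vv_\ep(t)$, and take the $L^2(I)$ norm. By Proposition \ref{div} and (\ref{b1}),
$$
\limsup_{\ep\to0}\|\vu_\ep-\vu\|_{L^2(Q_T)}\le C\eta\quad\mbox{for every }\eta>0 .
$$
Thus $\vu_\ep\to\vu$ in $L^2(Q_T)$.

\subsection{Momentum equation and energy inequality}

We write
$$
\vr_\ep\vu_\ep\otimes\vu_\ep=(Y_\ep-1)\vr_*(s_\ep)\vu_\ep\otimes\vu_\ep+\vr_*(s_\ep)\vu_\ep\otimes\vu_\ep .
$$
The norm of the first term in $L^1(Q_T)$ is at most
$$
C\|Y_\ep-1\|_{L^\infty(I;L^{3/2}(\Omega))}\|\vu_\ep\|^2_{L^2(I;L^6(\Omega))},
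$$
which tends to zero. The second term converges to $\vr\vu\otimes\vu$ in $L^1(Q_T)$, because $\vr_*(s_\ep)$ is bounded and converges in measure, and $\vu_\ep$ converges strongly in $L^2(Q_T)$. In the same way, $\vr_\ep\vu_\ep\to\vr\vu$, $\vr_\ep\vu_\ep\otimes\vv_\ep\to\vr\vu\otimes\vv$ and $\vr_\ep|\vv_\ep|^2\to\vr|\vv|^2$ in $L^1(Q_T)$.

We can now pass to the limit in (\ref{mom}) with a solenoidal test function. In view of (\ref{ID}), this gives (\ref{mominc}). The other requirements of Definition \ref{d3} were verified in Section \ref{se4}.

Along a further subsequence, $\int_\Omega\vr_\ep|\vv_\ep|^2(\tau)\dx$ converges for a.a. $\tau$. We drop the nonnegative terms containing $E_\ep$ in (\ref{en2}) and use the weak lower semicontinuity of the dissipation. This gives (\ref{eninc}) and completes the proof of Theorem \ref{t1}.

\section{Appendix}\label{app}

The first lemma contains two Carleman estimates with a linear weight. Both are of a standard type, and we include their short proofs. Recall that $\|h\|_\tau=\|e^{\tau x_1}h\|_{L^2(\R^3)}$.

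\begin{lem}\label{carl}
Let $\psi\in W^{1,2}(\R^3)$ and $\vv\in W^{1,2}(\R^3;\R^3)$ have compact support in $\{0\le x_1\le L\}$, and let $\Curl\vv=0$. Then, for every $\tau>0$,
$$
\tau\|\psi\|_\tau\le\|\nabla\psi\|_\tau,\qquad \|\vv\|_\tau\le L\|\Div\vv\|_\tau .
$$
\end{lem}

\begin{proof}
The first inequality follows from
$$
\tau\int_{\R^3}e^{2\tau x_1}\psi^2\dx=-\int_{\R^3}e^{2\tau x_1}\psi\,\partial_1\psi\dx .
$$

For the second one, write $\vv=\nabla\phi$, where $\phi\in W^{2,2}(\R^3)$ has compact support in the same slab. Take the Fourier transform in $(x_2,x_3)$, with dual variable $\xi$, and put
$$
z_\pm=e^{\tau x_1}\big(\partial_1\widehat\phi\pm|\xi|\widehat\phi\big).
$$
Then
$$
\partial_1z_\pm-(\tau\pm|\xi|)z_\pm=e^{\tau x_1}\widehat{\Div\vv},\qquad |z_+|^2+|z_-|^2=2e^{2\tau x_1}|\widehat\vv|^2 .
$$
For $z\in W^{1,2}_0(0,L)$ and any real $a$ we have $\sup|z|\le\int_0^L|z'-az|\,{\rm d}x_1$. This is seen by integrating from $0$ if $a\le0$, and from $L$ if $a>0$. Hence
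$$
\|z\|_{L^2(0,L)}\le L\|z'-az\|_{L^2(0,L)} .
$$
We apply this to $z_\pm$ and integrate in $\xi$.
\end{proof}

The second lemma is an inequality of Ehrling type. In a bounded Lipschitz domain, the solenoidal fields in $C^\infty_c(\Omega;\R^3)$ are dense in $\{\vw\in W^{1,2}_0(\Omega;\R^3)\,|\,\Div\vw=0\}$, see \cite[Section III.4]{Ga}. Let $\vphi_1,\vphi_2,\dots$ be a dense sequence of such fields.

\begin{lem}\label{ehr}
Let $\vr\in C(\overline I;L^2(\Omega))$ be bounded from above and from below by positive constants. For every $\eta>0$ there is an integer $K$ such that
$$
\|\vw\|\le\eta\|\nabla\vw\|+K\|\Div\vw\|_X+K\sum_{k=1}^K\Big|\int_\Omega\vr(t)\vw\cdot\vphi_k\dx\Big|
$$
for all $t\in\overline I$ and $\vw\in W^{1,2}_0(\Omega;\R^3)$.
\end{lem}

\begin{proof}
Otherwise the inequality fails for $K=n$ with some $t_n$ and $\vw_n$, where $\|\vw_n\|=1$. Then $\|\nabla\vw_n\|\le1/\eta$. Along a subsequence, $t_n\to t$ and $\vw_n\to\vw$ weakly in $W^{1,2}_0$ and strongly in $L^2$. The limit satisfies $\|\vw\|=1$, $\Div\vw=0$, and $\int_\Omega\vr(t)\vw\cdot\vphi_k\dx=0$ for all $k$. By density, $\int_\Omega\vr(t)|\vw|^2\dx=0$, which is a contradiction.
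\end{proof}

The last lemma justifies the second item of Remark \ref{r1}.

\begin{lem}\label{generic}
The functions which take almost all their values in a set of measure zero form a residual subset of $C(\overline\Omega;[\ua,\oa])$.
\end{lem}

\begin{proof}
Let $U_k$ be the set of those $s$ for which there is a compact set $K\subset\R$ with
$$
|K|<2^{-k},\qquad |\{x\in\Omega\,|\,s(x)\notin K\}|<2^{-k}.
$$
The set $U_k$ is open, since $K$ may be replaced by a small closed neighbourhood of itself.

It is also dense. Given $s$ and $\delta>0$, take a partition $\ua=y_0<\dots<y_n=\oa$ of mesh less than $\delta$. Choose open intervals $J_i\subset(y_{i-1},y_i)$ with $|\{s\in\bigcup_iJ_i\}|<2^{-k}$. Let $\Theta$ be the continuous function which fixes every $y_i$, is affine on each $J_i$, and is locally constant outside their closures. Then $\Theta\circ s\in U_k$ and $|\Theta\circ s-s|<\delta$.

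Finally, let $s\in\bigcap_kU_k$, with corresponding compact sets $K_k$. By the Borel--Cantelli lemma, $\limsup_kK_k$ is a null set which contains $s(x)$ for a.a. $x\in\Omega$.
\end{proof}

\end{document}
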